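# Stationarity implies the KMS condition in perturbative algebraic quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary states of the massive $\lambda\phi^4$ theory on four-dimensional Minkowski spacetime, in the adiabatic limit and to all orders of renormalized perturbation theory. We assume a clustering condition which prescribes no rate of decay. Every homogeneous stationary state is then either the vacuum or a Fredenhagen–Lindner KMS state for some inertial observer, with an inverse temperature which is a formal power series in $\lambda$. No stability or passivity postulate is used. If the correlations are summable, homogeneity need not be assumed. We also prove that a homogeneous clustering state whose leading order is not the vacuum is free of secular growth exactly when it is KMS. Finally, we identify the only stationary clustering state which the free KMS state can approach under the interacting dynamics. Its temperature is higher than the initial one.

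## 1 Introduction

Fredenhagen and Lindner [FL14] constructed equilibrium states $\omega^{\beta,V}$ for the self-interacting massive scalar field in perturbative algebraic quantum field theory (pAQFT). Drago, Faldino and Pinamonti [DFP18] examined their stability. If the interaction is confined to a bounded region of space, the free KMS state $\omega^\beta$, evolved with the interacting dynamics $\alpha^V_t$, tends to $\omega^{\beta,V}$. This fails in the adiabatic limit, where they found perturbative coefficients whose ergodic means diverge. They also obtained a non-equilibrium steady state of the free field. The relation between such **secular growth** and equilibrium was studied further in [GPS23].

Behind these results lies the question of which states can be end points of the evolution. Haag, Kastler and Trych-Pohlmeyer [HKT74] derived the KMS condition for an invariant state from asymptotic abelianness and stability under local perturbations. Pusz and Woronowicz [PW78] derived it from complete passivity. For a free field some such postulate is unavoidable, since every momentum distribution defines an invariant state. For an interacting field one expects that none is needed, because the interaction should itself destroy all invariant states other than the thermal ones.

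We prove this for the $\lambda\phi^4$ theory in the framework of [FL14, DFP18]. For a homogeneous clustering state whose zeroth order is not the vacuum, Theorem 4.2 states that
$$
\omega\circ\alpha^V_t=\omega\quad\Longleftrightarrow\quad\omega\circ\alpha_t^V\text{ has no secular growth}\quad\Longleftrightarrow\quad\omega=\omega^{\beta,V}.
$$
Here $\beta$ is a timelike four-vector whose components are formal power series, and growth is measured in $L^1$ norms of the truncated functions in momentum space. Theorem 4.3 treats the vacuum. Theorem 5.1 removes homogeneity for states with summable correlations. There is no ultraviolet or spatial cutoff, and no assumption that $\omega$ is quasi-free or thermal at leading order.

The closest results we know concern other systems. Gurevich and Suhov [GS76] classified the stationary states of classical particles within a class of Gibbs states. Fritz, Funaki and Lebowitz [FFL94] did so for lattice systems perturbed by noise. For quantum spin systems, approach to thermal equilibrium is derived in [JPS26] from restoration of locality and the absence of further constants of motion, both taken as hypotheses. Kinetic theory [HL10, LS11, MNST26] describes the leading behaviour at times of order $\lambda^{-2}$. It does not determine stationary states to all orders, and the leading collision term of the $\phi^4$ theory allows a chemical potential.

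The proof compares $\omega$ with a KMS state at the first order where they differ. The thermal mass forces the difference to be a change of the momentum distribution. The scattering of two particles forces this change to be a collision invariant. The process in which two particles turn into four excludes a chemical potential. What remains is absorbed into $\beta$, and the argument is repeated. Three classical ideas enter: the clothing transformation [GS58], Poincaré's use of resonances as obstructions in the form given to it for wave systems in [ZS88], and the classification of collision invariants [CK99].

Section 2 describes the dynamics and the states. Section 3 brings the dynamics to a normal form. Section 4 proves the main theorem, and Section 5 draws the consequences for steady states. Section 6 lists open questions. Two technical propositions are proved in the appendix.

## 2 Homogeneous states in the framework of pAQFT

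### 2.1 The interacting dynamics in the adiabatic limit

Let $m>0$, $E(p)=\sqrt{p^2+m^2}$ and $\hat p=(E(p),p)$. We write $x\cdot y=x^0y^0-\mathbf x\cdot\mathbf y$ for four-vectors, and $V_+$ for the open forward cone. The free field is
$$
\phi(t,\mathbf x)=(2\pi)^{-3/2}\int\frac{d^3p}{\sqrt{2E(p)}}\left(a(p)e^{-iE(p)t+ip\cdot\mathbf x}+a^*(p)e^{iE(p)t-ip\cdot \mathbf x}\right),
$$
and Wick products are ordered with respect to its vacuum $\omega^\infty$. The interaction density is $\mathcal H_I=\lambda\,{:}\phi^4{:}/4!$. Time ordered products are renormalized in any translation covariant way which satisfies the Epstein–Glaser axioms [EG73, BF00].

We recall the description of the dynamics given in [FL14] and [DFP18, Section 2]. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $t=0$, and let $V=-\int\chi\mathcal H_I$. The time slice property [CF09] identifies the interacting algebra with the free one. The spatial translations $\tau_{\mathbf x}$ are then the free ones, and $\alpha^V_t$ is generated by $i[H,\cdot\,]$, where
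$$
H=H_0+K,\qquad K=\int d^3x\;\tau_{\mathbf x}(R),\qquad R=\mathscr R_V\Big(\int\dot\chi_-(t)\,\psi(\mathbf x)\,\mathcal H_I\Big).\tag{1}
$$
Here $H_0=\int E\,a^*a$ and $\mathscr R_V$ is the Bogoliubov map. The function $\dot\chi_-$ is the derivative of $\chi$ restricted to $t<0$, and $\psi\in C_c^\infty(\mathbb R^3)$ has integral one.

Write $K=\sum_{j\ge1}\lambda^jK_j$ and $v(t)=\int d^3x\,{:}\phi^4(t,\mathbf x){:}/4!$. Then
$$
K_1=\int\dot\chi_-(t)\,v(t)\,dt,\qquad K_2=i\int_{s<t}\dot\chi_-(t)\,\chi(s)\,[v(s),v(t)]\,ds\,dt.\tag{2}
$$
We use the second formula only for the terms of highest degree, which is six. They contain a single propagator and need no renormalization.

Let $\mathscr P$ be the space of finite sums
$$
A=\sum_{r,s}\frac1{r!\,s!}\int A_{r,s}(p;q)\,a^*(p_1)\cdots a^*(p_r)\,a(q_1)\cdots a(q_s)\,dp\,dq
$$
whose kernels are smooth and have the following property. For every multi-index $\mu$ there is $d$ such that, for all $N$,
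$$
|\partial^\mu A_{r,s}(p;q)|\le C_{\mu,N}\,\langle p,q\rangle^{d}\,\langle\Pi\rangle^{-N},\qquad\Pi=\sum_i\hat p_i-\sum_j\hat q_j .\tag{3}
$$
As usual $\langle x\rangle=(1+|x|^2)^{1/2}$.

A **vertex** is an expression $X=\int d^3x\,\tau_{\mathbf x}(A)$ with $A\in\mathscr P$, constant terms being discarded. Its kernels have the form $X_{r,s}(p;q)\,\delta(\sum p_i-\sum q_j)$. Here $X_{r,s}$, the part of **type** $(r,s)$, is any function on
$$
\Gamma_{r,s}=\Big\{\sum p_i=\sum q_j\Big\}
$$
which obeys (3). For $r+s=1$ this set is a point. On $\Gamma_{r,s}$ we define
$$
\Omega=\sum_iE(p_i)-\sum_jE(q_j),\qquad\Omega'=\sum_i\frac1{E(p_i)}-\sum_j\frac1{E(q_j)} .
$$
Thus $H_0$ is a vertex, and $[H_0,X]$ has kernels $\Omega X_{r,s}$.

If $(r,s)\ne(1,1)$, both $\Omega$ and $\Omega'$ are non-zero almost everywhere. Indeed they are analytic. For $r\neq s$ they do not vanish at the origin. For $r=s\ge2$ they do not vanish when $p_1=-p_2\ne0$ and all other momenta are zero.

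**Proposition 2.1.** *$\mathscr P$ is a $*$-algebra. The vertices form a Lie algebra, which acts on $\mathscr P$ by derivations. The coefficients of $R$ belong to $\mathscr P$, so every $K_j$ is a vertex.*

*Proof.* In a product $AB$, Wick's theorem contracts annihilators of $A$ with creators of $B$. Let $k$ denote the contracted momenta and $p$ the momenta created by $A$. The time component of $\Pi_A$ gives $\langle k\rangle\le C\langle p\rangle\langle\Pi_A\rangle$. Hence the integral over $k$ converges at the price of a fixed power of $\langle p\rangle\langle\Pi_A\rangle$. The bound (3) follows from $\Pi_{AB}=\Pi_A+\Pi_B$. A commutator contains at least one contraction, whose integral absorbs the delta function of a vertex. The same estimate therefore applies to it.

Each coefficient of $R$ is a finite sum of terms
$$
\int F(x_1,\dots,x_j)\,\rho(x_2-x_1,\dots,x_j-x_1)\,{:}\,M_1(x_1)\cdots M_j(x_j)\,{:}\,,
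$$
where $\rho$ is a distribution and the $M_i$ are monomials in $\phi$ and its derivatives. By the support property of retarded products, $F$ can be taken in $C_c^\infty$. The kernels are Fourier transforms of $F\rho$. Integration by parts in $x_1$ at fixed differences gives any power of $\langle\Pi\rangle^{-1}$. The exponent $d$ depends only on the order of $\rho$ and on the monomials. ∎

The last argument also shows that the coefficients of smeared interacting fields lie in $\mathscr P$.

### 2.2 Clustering states and their evolution

By a **state** we mean a normalized hermitian $\mathbb C[[\lambda]]$-linear functional whose zeroth order is positive. This is weaker than the usual positivity of formal power series. A state is **homogeneous** if it is invariant under $\tau_{\mathbf x}$, and **stationary** if it is invariant under $\alpha_t^V$.

The **truncated functions** $W_{r,s}=\sum_j\lambda^jW^{(j)}_{r,s}$ of a homogeneous state are defined by
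$$
\log\omega\big(e^{a^*(f)}e^{a(f')}\big)=\sum_{r+s\ge1}\frac1{r!\,s!}\int_{\Gamma_{r,s}}W_{r,s}(p;q)\prod_if(p_i)\prod_jf'(q_j).
$$
Here $a^*(f)=\int fa^*$ and $a(f')=\int f'a$, and the identity is read order by order in $f,f'$. The function $W_{1,1}$ is the momentum distribution.

We call $\omega$ **clustering** if every $W^{(j)}_{r,s}$ is a function and
$$
\|W^{(j)}_{r,s}\|_N=\int_{\Gamma_{r,s}}\langle p,q\rangle^N\,|W^{(j)}_{r,s}|<\infty\qquad\text{for all }N.\tag{4}
$$
The weights make the normal ordered correlations smooth, which is the regularity needed to evaluate Wick powers [HR02]. Integrability makes the truncated correlations tend to zero at large spatial distances, but at no prescribed rate. The $W_{r,s}^{(j)}$ may be discontinuous or unbounded. Such a state is defined on all of $\mathscr P$. By density, it is stationary as soon as it is so on local observables.

For a vertex $X$, the commutation relations give
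$$
\frac{\omega\big([X,e^{a^*(f)}e^{a(f')}]\big)}{\omega\big(e^{a^*(f)}e^{a(f')}\big)}=\frac{\omega\Big(e^{a^*(f)}\big(X(a^*,a+f)-X(a^*+f',a)\big)e^{a(f')}\Big)}{\omega\big(e^{a^*(f)}e^{a(f')}\big)} .
$$
We denote the expansion coefficients of this expression by $\mathcal N_X(W)_{r,s}$. Each is a finite sum of **diagrams** of the following form. A non-empty set of legs of $X$, all of the same kind, is left external. The other legs are divided into blocks. Each block is attached to one truncated function, whose remaining arguments, if any, are external.

**Proposition 2.2.** *Each diagram is a multilinear map of truncated functions which is continuous for the norms (4).*

*Proof.* Suppose that the external legs of $X$ are creators; the other case is symmetric. All annihilators of $X$ are then attached to truncated functions. The energy of the external legs is at most the energy of these annihilators plus $|\Omega_X|$, where $\Omega_X$ is the energy transfer at $X$. By (3) and (4), the integrand is integrable in all its momenta against every polynomial weight.

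The diagram is the push-forward of this integrand to the external momenta. Every truncated function has an argument attached to $X$, which can be chosen so as to conserve momentum in that function. The linear map to $\Gamma_{r,s}$ is therefore surjective, and the push-forward is a function. ∎

The truncated functions of $\omega\circ\alpha^V_t$ satisfy
$$
\partial_tW=i\Omega W+i\,\mathcal N_K(W).\tag{5}
$$
This equation is solved order by order with Duhamel's formula, so clustering is preserved at finite times. We say that $\omega$ has **no secular growth** if
$$
\sup_{t\ge0}\|W^{(j)}_{r,s}(t)\|_N<\infty\qquad\text{for all }j,r,s,N.\tag{6}
$$

One family of diagrams will be needed explicitly. Suppose that $W_{1,1}=n$ is the only non-zero truncated function, and that $X$ has no terms of degree larger than $r+s$. Then no closed loop contributes to the component $(r,s)$, and
$$
\mathcal N_X(n)_{r,s}=X_{s,r}(q;p)\,B_{r,s}[n],\tag{7}
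$$
where
$$
B_{r,s}[n]=\prod_i(1+n(p_i))\prod_jn(q_j)-\prod_in(p_i)\prod_j(1+n(q_j)).
$$

### 2.3 KMS states for inertial observers

For $\beta\in V_+$, let $\omega^\beta$ be the quasi-free state with momentum distribution $n_\beta(p)=(e^{\beta\cdot\hat p}-1)^{-1}$. Let $\omega^{\beta,c}$ denote its connected functions. We set
$$
\omega^{\beta,V}(A)=\lim_{L\to\infty}\sum_{j\ge0}(-\beta^0)^j\!\!\int\limits_{0\le u_1\le\dots\le u_j\le1}\!\!du\;\omega^{\beta,c}\big(A\otimes\alpha_{iu_1\beta}(K_h)\otimes\dots\otimes\alpha_{iu_j\beta}(K_h)\big).\tag{8}
$$
Here $\alpha_x$ are the free spacetime translations and $K_h=\int h(\mathbf x)\tau_{\mathbf x}(R)\,d^3x$. The cutoff is $h=h_0(\cdot/L)$, with $h_0\in C_c^\infty$ equal to $1$ near the origin.

For $\boldsymbol\beta=0$ this is the KMS state of [FL14]; see also [DFP18, Section 5]. That construction applies Araki's perturbation formula to the free state, and it is unchanged when time translations are replaced by translations along $\beta$. At fixed $h$ it gives a KMS state for the generator $\beta^0(H_0+K_h)-\boldsymbol\beta\cdot\mathbf P$, where $\mathbf P$ is the momentum. For a local observable and a finite time, this dynamics is independent of $h$ once $L$ is large.

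The limit (8) is thus a KMS state for $t\mapsto\alpha^V_{t\beta^0}\tau_{t\boldsymbol\beta}$. It is homogeneous, and hence stationary. We need the following version of the estimate of [FL14].

**Proposition 2.3.** *The limit (8) exists. The coefficients of its truncated functions are Schwartz functions on $\Gamma_{r,s}$, and depend smoothly on $\beta\in V_+$.*

*Proof.* Apart from $n_\beta$, each coefficient is a finite sum over connected graphs. The vertices are placed at $u_1,\dots,u_j$ and the external legs at $u=0$. Regard $u$ as a point of $\mathbb R/\mathbb Z$. Since $n_\beta=(1+n_\beta)e^{-\beta\cdot\hat p}$, a line of momentum $p$ has weight $(1+n_\beta(p))e^{-\ell\,\beta\cdot\hat p}$. Here $\ell\in[0,1]$ is the length of the positively oriented arc from its annihilator to its creator.

The points $0,u_1,\dots,u_j$ cut the circle into $j+1$ gaps, and every line covers at least one gap. Let $F_i$ be the sum of $\beta\cdot\hat p$ over the lines which cover the $i$-th gap. Across a vertex with transfer $\Pi$, this sum changes by $|\beta\cdot\Pi|$.

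Let $F_*$ be its value on the longest gap. The product of the weights is at most $Ce^{-F_*/(j+1)}$. All momenta are bounded by $C(F_*+\sum|\Pi|)$, the sum running over the vertices. By (3) the integrand is rapidly decreasing in all momenta, uniformly in $u$ and locally uniformly in $\beta$. The same holds for its derivatives in the momenta and in $\beta$.

As $L\to\infty$, the Fourier transform of $h$ imposes momentum conservation at each vertex. Integration over the loop momenta gives the claim. ∎

A **formal inverse temperature** is a series $\beta=\beta_0+\lambda\beta_1+\dots$ with $\beta_0\in V_+$ and $\beta_j\in\mathbb R^4$. For such a series, $\omega^{\beta,V}$ and its KMS condition are defined by Taylor expansion at $\beta_0$. This is again a homogeneous, clustering and stationary state.

## 3 A normal form for the dynamics

We first remove the processes which can never conserve energy.

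**Proposition 3.1** (Clothing). *There is a series $G=\sum_{j\ge1}\lambda^jG_j$ of anti-hermitian vertices such that*
$$
e^{\operatorname{ad}G}H=H_0+\sum_{j\ge1}\lambda^jH_j,
$$
*where $H_j$ contains only the type $(1,1)$ and types $(r,s)$ with $r,s\ge2$. The vertex $H_2$ has degree at most six. The vertex $H_1$ is of type $(2,2)$, with kernel*
$$
\frac{\kappa(\Omega)}{(2\pi)^3}\prod_{\rm legs}(2E)^{-1/2},\qquad\kappa(x)=\int\dot\chi_-(t)e^{ixt}dt,\qquad\kappa(0)=1.\tag{9}
$$
*Composition with the automorphism $\gamma=e^{\operatorname{ad}G}$, or with its inverse, preserves the zeroth order of a state, homogeneity and clustering. It also preserves the bounds (6) up to any given order.*

*Proof.* On $\Gamma_{r,0}$ we have $\Omega\ge m$. On $\Gamma_{r,1}$ with $r\ge2$, the inequality $(\sum\hat p_i)^2\ge r^2m^2$ gives
$$
\Omega\ge\frac{(r^2-1)m^2}{2\sum_iE(p_i)} .
$$
Division by $\Omega$ therefore preserves (3) for these types and for their adjoints.

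Suppose that $G_1,\dots,G_{j-1}$ have been chosen, and let $Z_j$ be the part of these types which remains at order $j$. The choice $G_j=Z_j/\Omega$ removes it, because $[G_j,H_0]=-\Omega G_j$. In particular,
$$
H_1=K_1-Z_1,\qquad H_2=K_2+[G_1,H_1]+\tfrac12[G_1,Z_1]-Z_2 .\tag{10}
$$
This gives (9) and the degree of $H_2$.

The truncated functions of $\omega\circ e^{\pm s\operatorname{ad}G}$ solve $\partial_sW=\pm\mathcal N_G(W)$. At order $j$, the solution at $s=1$ is a finite composition of diagrams applied to initial data of order at most $j$. The last assertions follow from Proposition 2.2. ∎

Put $\mathcal N_j=\mathcal N_{H_j}$. The truncated functions of $\omega\circ\alpha_t^V\circ\gamma^{-1}$ satisfy
$$
\partial_tW=i\Omega W+i\sum_{j\ge1}\lambda^j\mathcal N_j(W).\tag{11}
$$
The first order conserves the particle number. We now show that the second order does not.

**Proposition 3.2** (Particle production). *The kernel $(H_2)_{4,2}$ does not vanish at the point $p_1=\dots=p_4=0$, $q_1=-q_2$, $E(q_1)=2m$. At this point $\Omega=0$ and $\nabla\Omega\ne0$.*

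*Proof.* The last assertion holds because $q_1$ and $q_2$ have different velocities.

The kernel is a sum over single contractions of two quartic terms $X$ and $Y$ of $v(0)$, where $X$ annihilates the intermediate particle. On $\Omega=0$ their energy transfers are $x$ and $-x$, and at our point $x\ne0$. We use $\chi(s)=\int_{-\infty}^s\dot\chi_-$ for $s\le0$. By (2), the contribution of $K_2$ is $[X,Y]$ times
$$
2\int_{s<t}\dot\chi_-(t)\chi(s)\sin\big(x(t-s)\big)\,ds\,dt=\iint\dot\chi_-(t)\dot\chi_-(s)\frac{1-\cos x(t-s)}{x}\,ds\,dt=\frac{1-|\kappa(x)|^2}{x}.
$$
The result has type $(4,2)$, so $X$ and $Y$ are not both of type $(2,2)$. Whether one or none of them is, the two commutators in (10) contribute $[X,Y]\,|\kappa(x)|^2/x$. The total is $[X,Y]/x$.

Fix a splitting of the six external legs into two triples. Let $Q$ be the signed sum of the four-momenta in one triple. The two possible directions of the intermediate line give
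$$
\frac1{2E(\mathbf Q)}\left(\frac1{Q^0-E(\mathbf Q)}+\frac1{-Q^0-E(\mathbf Q)}\right)=\frac1{Q\cdot Q-m^2}.
$$
Hence the kernel is a positive multiple of the sum of $(Q\cdot Q-m^2)^{-1}$ over the ten splittings. At our point four of them have $Q\cdot Q=9m^2$ and six have $Q\cdot Q=-3m^2$. The sum is $(\tfrac48-\tfrac64)m^{-2}=-m^{-2}$. ∎

The next proposition isolates the thermal mass. We write $\mathcal N_j'(n)$ for the derivative of $\mathcal N_j$ at the family whose only non-zero component is $W_{1,1}=n$.

**Proposition 3.3** (Thermal mass). *Let $W$ satisfy (4), and put $n=W_{1,1}$ and $z=W_{0,1}=\overline{W_{1,0}}$. Then, in $L^1(\Gamma_{r,s})$,*
$$
\lim_{T\to\infty}\frac1T\int_0^Te^{-i\Omega t}\mathcal N_1(e^{i\Omega t}W)\,dt=\frac\theta4\,\Omega'W,\qquad\theta=\frac1{(2\pi)^3}\Big(\int\frac nE\,d^3p+c\,\frac{|z|^2}m\Big).
$$
*Here $c=\frac12$ if $r+s=1$, and $c=1$ otherwise. Similarly, for every $D$ satisfying (4), the mean of $e^{-i\Omega t}\mathcal N_1'(n)e^{i\Omega t}D$ tends to $\frac\theta4\Omega'D$, with $\theta$ evaluated at $z=0$.*

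*Proof.* In each diagram the phases combine into $e^{i\Omega_Xt}$, where $\Omega_X$ is the energy transfer at the vertex. This is an analytic function on the space of integration. Unless it vanishes identically, the mean of the diagram tends to zero by dominated convergence.

The momenta at the vertex are constrained only by total momentum conservation and by the truncated functions which have no external argument. The four legs thus fall into groups, each of total momentum zero. The function $\Omega_X$ vanishes identically exactly when every group is a single leg or consists of one creator and one annihilator.

For $r+s\ge2$, the surviving diagrams close one creator and one annihilator with $n$ or with $\bar zz$. By (9) they act as the vertex $\int\frac{\theta}{4E}\,a^*a$, which multiplies $W$ by $\frac\theta4\Omega'$. For $r+s=1$, the three remaining legs are closed with $n$ and a one-point function in two ways, or with three one-point functions in one way. This gives $c=\frac12$.

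The argument applies to each multilinear term separately, so it can be differentiated. The variation of $\theta$ does not contribute, since $\Omega'=0$ on $\Gamma_{1,1}$. ∎

## 4 Secular growth and the KMS condition

Boundedness in time will be used in two ways.

**Proposition 4.1.** *Let $(r,s)\ne(1,1)$. Let $u(t)$ solve $\partial_tu=i\Omega u+S(t)$ and be bounded in $L^1(\Gamma_{r,s})$ for $t\ge0$. Then:*

*(a) $\frac1T\int_0^Te^{-i\Omega t}S(t)\,dt\to0$ in $L^1$;*

*(b) if $S$ does not depend on $t$, then $S/\Omega\in L^1$.*

*Proof.* The expression in (a) equals $(e^{-i\Omega T}u(T)-u(0))/T$. In case (b), the function $S(e^{i\Omega t}-1)/\Omega$ is bounded in $L^1$, and hence so are its time averages. They converge to $-S/\Omega$ almost everywhere, and Fatou's lemma applies. ∎

**Theorem 4.2** (Characterization of equilibrium). *Let $\omega$ be a homogeneous clustering state whose zeroth order is not the vacuum. The following are equivalent:*

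1. *$\omega$ is stationary;*
2. *$\omega$ has no secular growth;*
3. *$\omega=\omega^{\beta,V}$ for a formal inverse temperature $\beta$, which is then unique.*

*Moreover, if (6) holds for $j\le\ell+2$, then $\omega$ agrees with some $\omega^{\beta,V}$ up to and including order $\ell$.*

*Proof.* The implication 3 ⇒ 1 was noted in Section 2.3, and 1 ⇒ 2 is obvious. Assume 2. We compose all states with $\gamma^{-1}$, so that $W(t)$ solves (11). By Proposition 3.1 it still satisfies (6).

Call a component **neutral** if $r=s$ and **charged** otherwise. Since $H_1$ has type $(2,2)$, a diagram of $\mathcal N_1$ contributes to the component whose value of $r-s$ is the sum of those of its truncated functions.

*Step 1: the zeroth order is quasi-free.* The family $W^{(0)}$ evolves freely, and the source of $W^{(1)}$ is $i\mathcal N_1(W^{(0)}(t))$. Propositions 4.1(a) and 3.3 give $\theta\,\Omega'W^{(0)}=0$.

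Positivity of the zeroth order implies $n=W^{(0)}_{1,1}\ge0$, so the component $(0,1)$ gives $z=0$. If $n$ vanished, the zeroth order would be the vacuum by the Cauchy–Schwarz inequality. Hence $\theta>0$, and $n$ is the only non-zero component of $W^{(0)}$. It is constant in time.

*Step 2: two-particle scattering.* Put $y=n/(1+n)\in[0,1)$. Then
$$
B_{r,s}[n]=\prod_{\rm legs}(1+n)\cdot\Big(\prod_jy(q_j)-\prod_iy(p_i)\Big),\tag{12}
$$
and the first factor is at least one. The source of $W^{(1)}_{2,2}$ is constant in time and is given by (7). The kernel (9) is non-zero for small $|\Omega|$. By Proposition 4.1(b),
$$
\frac{y(p_1)y(p_2)-y(q_1)y(q_2)}{\Omega}
$$
is locally integrable near $\Omega=0$. Proposition A.1 gives $y=e^{\mu-\beta_0\cdot\hat p}$ with $\mu\in\mathbb R$ and $\beta_0\in\mathbb R^4$. If $\beta_0\notin V_+$, then $\beta_0\cdot\hat p$ is bounded above on a set of infinite measure, and $n\ge y$ is not integrable. Hence $\beta_0\in V_+$.

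*Step 3: no chemical potential.* Since $\mathcal N_1(n)$ is neutral, the charged components of $W^{(1)}$ evolve freely. The source of the charged components of $W^{(2)}$ is
$$
i\mathcal N_1'(n)W^{(1)}(t)+i\mathcal N_2(n),\tag{13}
$$
and only the charged components of $W^{(1)}$ enter it.

We apply Proposition 4.1(a). The second term is constant in time, so its mean after multiplication by $e^{-i\Omega t}$ tends to zero. By Proposition 3.3 the first term gives $\frac{i\theta}4\Omega'W^{(1)}(0)$. The charged components of $W^{(1)}$ therefore vanish.

The source of $W^{(2)}_{4,2}$ is now constant and equals $i(H_2)_{2,4}B_{4,2}[n]$. By (12),
$$
|B_{4,2}[n]|\ge e^{-\beta_0\cdot(\hat q_1+\hat q_2)}\,\big|e^{2\mu}-e^{4\mu-\beta_0^0\Omega}\big| .
$$
Suppose $\mu\ne0$. As $H_2$ is hermitian, the source is then bounded away from zero near the point of Proposition 3.2. But $1/\Omega$ is not integrable there, which contradicts Proposition 4.1(b). Thus $n=n_{\beta_0}$.

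*Step 4: the induction.* Let $k\ge1$. Suppose that $\beta$ has been chosen so that $D=W-U=O(\lambda^k)$ at $t=0$, where $U$ denotes the truncated functions of $\omega^{\beta,V}\circ\gamma^{-1}$. The family $U$ is a stationary solution of (11) with $U^{(0)}=n$. In particular $\Omega U^{(1)}=-\mathcal N_1(n)$, so $U^{(1)}$ is neutral. By (11), $D=O(\lambda^k)$ at all times, and $D$ satisfies (6).

The coefficient $D^{(k)}$ evolves freely, and the source of $D^{(k+1)}$ is $i\mathcal N_1'(n)D^{(k)}(t)$. As in Step 1 we obtain $\theta\,\Omega'D^{(k)}=0$. Hence the only component of $D^{(k)}$ is $\nu=D^{(k)}_{1,1}$, which is real and constant in time.

Write $\nu=g\,n(1+n)$, with $g$ locally integrable. The corresponding variation of $y$ is $gy$, and $\prod y(p_i)=e^{-\beta_0^0\Omega}\prod y(q_j)$ on $\Gamma_{r,s}$. Differentiating (12), we find
$$
B_{r,s}'[n]\nu=F_{r,s}\Big(\sum_jg(q_j)-\sum_ig(p_i)\Big)+\Omega\,F'_{r,s},\tag{14}
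$$
where $F_{r,s}$ is smooth and strictly positive and $F'_{r,s}$ is locally integrable.

We apply Proposition 4.1(b) to $D^{(k+1)}_{2,2}$ and use (7), (14) and Proposition A.1. This gives $g=c+b\cdot\hat p$. Replacing $\beta$ by $\beta-\lambda^kb$ leaves the lower orders of $U$ unchanged and adds $(b\cdot\hat p)\,n(1+n)$ to $U^{(k)}$. We may therefore assume $g=c$.

The charged components of $D^{(k+1)}$ evolve freely, because $\mathcal N_1'(n)\nu$ is neutral. The source of the charged components of $D^{(k+2)}$ is
$$
i\mathcal N_1'(n)D^{(k+1)}(t)+i\mathcal N_2'(n)\nu .
$$
Indeed, all other terms at this order are diagrams of $\mathcal N_1$ built from $n$, $\nu$ and $U^{(1)}$, and these are neutral. The argument following (13) shows that the charged components of $D^{(k+1)}$ vanish.

The source of $D^{(k+2)}_{4,2}$ is then constant. By (7) and (14) it equals
$$
i(H_2)_{2,4}\,\big(-2cF_{4,2}+\Omega F'_{4,2}\big).
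$$
Propositions 4.1(b) and 3.2 force $c=0$. Hence $D=O(\lambda^{k+1})$.

The induction determines $\beta_0,\beta_1,\dots$ successively and uniquely, and gives $W=U$. The step at order $k$ used (6) only up to order $k+2$, which proves the last assertion. ∎

Every term of every $H_j$ contains both creators and annihilators. Hence each diagram of $\mathcal N_j$ contains a truncated function, and $W=0$ is a stationary solution of (11). We call the corresponding state $\omega^{\infty,V}=\omega^\infty\circ\gamma$ the **interacting vacuum**. The next theorem shows that it cannot be deformed into a stationary dilute gas.

**Theorem 4.3** (Uniqueness of the vacuum). *A homogeneous, clustering and stationary state whose zeroth order is $\omega^\infty$ equals $\omega^{\infty,V}$.*

*Proof.* After composition with $\gamma^{-1}$ we have
$$
\Omega W=-\sum_j\lambda^j\mathcal N_j(W).\tag{15}
$$
Suppose that $W\neq0$, and let $k\ge1$ be its lowest order. Then $\Omega W^{(k)}=0$, so the only component of $W^{(k)}$ is $\nu=W_{1,1}^{(k)}\ne0$.

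Let $W'$ denote the components other than $(1,1)$. In a diagram of a vertex with $r,s\ge2$, at least two legs of the same kind are attached to truncated functions. They cannot both be attached to a single $W_{1,1}$. The diagram thus contains a factor $W'$ or at least two factors $W_{1,1}$. A vertex of type $(1,1)$ merely multiplies each component by a function. Induction on the order in (15) now gives $W'=O(\lambda^{2k+1})$.

At order $2k+1$, by (7),
$$
\Omega W^{(2k+1)}_{2,2}=-(H_1)_{2,2}\big(\nu(q_1)\nu(q_2)-\nu(p_1)\nu(p_2)\big).
$$
Proposition A.1 gives $\nu=ce^{b\cdot\hat p}$ with $c\ne0$.

A diagram of $\mathcal N_1$ which contributes to a charged component contains a charged factor. The same induction therefore shows that the charged components are $O(\lambda^{2k+2})$. At that order,
$$
\Omega W^{(2k+2)}_{4,2}=-(H_2)_{2,4}\,\nu(q_1)\nu(q_2).
$$
By Proposition 3.2 this contradicts the integrability of $W^{(2k+2)}_{4,2}$. ∎

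## 5 Absence of non-equilibrium steady states

We now drop homogeneity. Let $w_n(x_1,\dots,x_n)=\sum_j\lambda^jw^{(j)}_n$ be the truncated normal ordered $n$-point functions of a state on the local observables. They solve the Klein–Gordon equation in each variable.

We say that the state has **summable correlations** if the following holds. Each $w_n^{(j)}$ is smooth, and at times $t_1=\dots=t_n=0$ each of its derivatives is bounded by an integrable function of the differences $\mathbf x_i-\mathbf x_1$. For $n=1$ this means boundedness. By Proposition 2.3, the states $\omega^{\beta,V}$ have summable correlations.

**Theorem 5.1** (Zeroth law). *A stationary state with summable correlations is homogeneous. It equals $\omega^{\infty,V}$, or $\omega^{\beta,V}$ for a unique formal inverse temperature $\beta$.*

*Proof.* Suppose that the coefficients of $\omega$ of order less than $k$ are invariant under spatial translations. Both $\omega$ and $\omega\circ\tau_{\mathbf a}$ are stationary. Hence the coefficient of order $k$ of their difference is invariant under the free evolution, and so is the zeroth order of each.

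Taking logarithms of the generating functionals, we find that
$$
u_{\mathbf a}=w_n^{(k)}(\cdot+\mathbf a)-w_n^{(k)}
$$
is invariant under simultaneous time translations. By Proposition A.2, $u_{\mathbf a}$ is invariant under spatial translations. Consequently $u_{\mathbf a+\mathbf b}=u_{\mathbf a}+u_{\mathbf b}$. Since $u_{\mathbf a}$ is bounded in $\mathbf a$, it vanishes. By induction, $\omega$ is homogeneous.

The Cauchy data of $w^{(j)}_n$ and all their derivatives are now integrable functions of the differences. Their Fourier transforms are therefore bounded and rapidly decreasing, which gives (4). Theorems 4.2 and 4.3 conclude the proof. ∎

The stability postulate of [HKT74] concerns all local perturbations. Here one homogeneous perturbation is enough.

**Corollary 5.2.** *A state of the free field is the zeroth order of a homogeneous, clustering and stationary state of the interacting theory if and only if it is $\omega^\infty$ or $\omega^\beta$ with $\beta\in V_+$.*

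This is immediate from Theorem 4.2 and Section 2.3. It excludes the Bose distribution with a non-zero chemical potential, and the Planck distribution of a different mass which appears in [DFP18, Section 5]. It also excludes the steady state between two reservoirs [DLSB15, HV18], in which right and left movers have different temperatures. That distribution is discontinuous but satisfies (4). No interacting extension of it can be homogeneous, clustering and stationary in the adiabatic limit.

We finally return to the evolution of the free KMS state considered in [DFP18]. For a vertex $X=\int\tau_{\mathbf x}(A)$ and a homogeneous state, let $\langle X\rangle=\omega(A)$ be the mean density of $X$. Homogeneity gives $\langle[X,Y]\rangle=-\langle[Y,X]\rangle$, so $\langle H\rangle$ and $\langle\mathbf P\rangle$ are conserved.

For the free state at rest, put
$$
e(\beta)=\frac1{(2\pi)^3}\int E\,n_\beta\,d^3p,\qquad\theta(\beta)=\frac1{(2\pi)^3}\int\frac{n_\beta}E\,d^3p .
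$$

**Corollary 5.3** (The only possible end point). *Let $\omega^\beta$ be the free KMS state at rest. For every switching function $\chi$, the state $\omega^\beta\circ\alpha_t^V$ violates (6) at some order $j\le3$. Exactly one homogeneous, clustering and stationary state has the same energy and momentum densities. It is $\omega^{\beta_*,V}$, where $\boldsymbol\beta_*=O(\lambda^2)$ and*
$$
\beta_*^0=\beta-\lambda\,\frac{\beta\,\theta(\beta)\,\theta'(\beta)}{4\,e'(\beta)}+O(\lambda^2).
$$
*The coefficient of $\lambda$ is strictly negative, so this state is not $\omega^{\beta,V}$.*

*Proof.* By (7), the component $(2,2)$ of $\mathcal N_{K_1}(n_\beta)$ is non-zero away from $\Omega=0$. Hence $\omega^\beta$ is not stationary at first order, and the last assertion of Theorem 4.2 gives the first claim.

At zeroth order, the map from $\beta\in V_+$ to the energy and momentum densities is, up to signs, the gradient of the pressure. Its Hessian $(2\pi)^{-3}\int\hat p\otimes\hat p\;n_\beta(1+n_\beta)$ is positive definite. The map is therefore injective with invertible derivative. The conservation laws thus determine $\beta_*$ order by order, and uniqueness follows from Theorems 4.2 and 4.3.

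In the state $\omega^\beta$ we have $\langle H\rangle=e+\lambda\theta^2/8+O(\lambda^2)$. In an interacting KMS state at rest, (8) gives
$$
\langle H\rangle=e+\lambda\,\partial_\beta(\beta\theta^2/8)+O(\lambda^2).
$$
In both states $\langle\mathbf P\rangle=O(\lambda^2)$, by the reflection symmetry of $K_1$. Comparing the first orders gives the formula. Its sign follows from $\theta'<0$ and $e'<0$. ∎

## 6 Conclusion and open questions

For the massive $\lambda\phi^4$ theory in the adiabatic limit, the KMS condition follows from stationarity and clustering. The vacuum and the four-parameter family of [FL14] exhaust the homogeneous clustering stationary states. Secular growth affects every other homogeneous clustering state with a non-vacuum leading order, and it appears at most two orders after the first deviation from equilibrium. The failure of return to equilibrium found in [DFP18] also has a thermodynamic reason, since $\omega^{\beta,V}$ does not have the energy density of the initial state.

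All our statements concern formal power series, and secular growth is measured in the norms (4) rather than in the expectation value of a fixed local observable. We have not proved that a resummed evolution converges. Corollary 5.3 says only that any resummation which conserves energy and momentum, and ends in a homogeneous, clustering and stationary state, must give $\omega^{\beta_*,V}$. Constructing such a resummation is the main problem left open.

Some clustering condition is needed, since mixtures of KMS states are stationary. It would be interesting to know whether they are the only further stationary states when the $W^{(j)}_{r,s}$ are allowed to be measures. The massless theory is also open, because the denominators in Proposition 3.1 then vanish for collinear momenta.

## A Two technical propositions

For continuous or measurable solutions, the additive equation below is classical [CK99]. We give a proof which covers both equations under the weak hypothesis used above.

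**Proposition A.1.** *Let $y$ be a real locally integrable function on $\mathbb R^3$. Let $h(p_1,p_2)$ be either $y(p_1)+y(p_2)$ or $y(p_1)y(p_2)$. Suppose that $(h(p_1,p_2)-h(q_1,q_2))/\Omega$ is locally integrable on $\Gamma_{2,2}\cap\{|\Omega|<\varepsilon\}$ for some $\varepsilon>0$. Then there are $c\in\mathbb R$ and $b\in\mathbb R^4$ such that, almost everywhere, $y=c+b\cdot\hat p$ in the first case and $y=ce^{b\cdot\hat p}$ in the second.*

*Proof.* Pairs with $p_1\ne p_2$ are smoothly parametrized by $P=\hat p_1+\hat p_2$ and a direction $\sigma\in S^2$ in the centre of mass frame. For a compact set $\mathcal C\subset\{P\in V_+:P\cdot P>4m^2\}$ and small $|\Omega|$, put
$$
I(\Omega)=\int_{\mathcal C\times S^2\times S^2}\big|h(P+(\Omega,0),\sigma)-h(P,\sigma')\big|\,dP\,d\sigma\,d\sigma' .
$$
Translations are continuous in $L^1$, so $I$ is continuous. By hypothesis $I(\Omega)/|\Omega|$ is integrable near zero. Hence $I(0)=0$, and $h$ is almost everywhere a function of $P$.

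For a constant vector $k$, let $v$ be the Hodge dual of $\hat p_1\wedge\hat p_2\wedge k$. It is orthogonal to $\hat p_1$ and $\hat p_2$. The smooth vector field $(v,-v)$ is therefore tangent to the product of the mass shells and preserves $P$. It annihilates $h$ in the sense of distributions.

Let $\nabla$ be the gradient on the mass shell and put $\Xi=\hat p\wedge\nabla y$. Put $Y=\hat p$ in the first case and $Y=y\,\hat p$ in the second. Since $k$ is arbitrary, we obtain
$$
\Xi(p_1)\wedge Y(p_2)+\Xi(p_2)\wedge Y(p_1)=0.\tag{16}
$$

In the second case we may assume $y\neq0$. The mass shell meets each hyperplane through the origin in a null set. In both cases the vectors $\int\varphi Y$, with $\varphi\in C_c^\infty$, therefore span $\mathbb R^4$.

Smear (16) in $p_2$ with four test functions for which these vectors form a basis $e_1,\dots,e_4$. A bivector is determined by its wedge products with a basis. Hence $\Xi=T(Y)$ for a linear map $T:\mathbb R^4\to\Lambda^2\mathbb R^4$. Equation (16) becomes $T(u)\wedge u'+T(u')\wedge u=0$ for all $u,u'$.

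Taking $u=u'=e_i$ gives $T(e_i)=e_i\wedge b_i$ for some $b_i$. The remaining equations read $e_i\wedge e_j\wedge(b_i-b_j)=0$. The $l$-th component of $b_i$ is thus the same for all $i\ne l$. These components define a vector $b$ with $T(u)=u\wedge b$.

We conclude that $\hat p\wedge(\nabla y-b)=0$ in the first case, and $\hat p\wedge(\nabla y-yb)=0$ in the second. Thus $y-b\cdot\hat p$, respectively $ye^{-b\cdot\hat p}$, has vanishing gradient on the mass shell and is constant. ∎

**Proposition A.2.** *Let $u(x_1,\dots,x_n)$ be a smooth solution of the Klein–Gordon equation in each variable. Suppose that it obeys the summability bounds of Section 5 and is invariant under simultaneous time translations. Then $u=0$ if $n\ne2$, and $u$ is invariant under spatial translations if $n=2$.*

*Proof.* For $n=1$, $u$ is a bounded solution of $(-\Delta+m^2)u=0$, and so it vanishes.

Let $n\ge3$. Pair $u$ with test functions translated by a time $t$. The result does not depend on $t$. It is a sum of integrals of the Cauchy data of $u$ against products $\prod_if_i(t,\mathbf x_i)$, where the $f_i$ are solutions with smooth compactly supported data.

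These solutions satisfy $\|f_i(t)\|_2\le C$ and $\|f_i(t)\|_\infty\le C|t|^{-3/2}$. By summability and Hölder's inequality, the integrals are bounded by
$$
C\prod_i\|f_i(t)\|_n=O(|t|^{3-3n/2}).
$$
This tends to zero, so $u=0$.

For $n=2$, time invariance and the field equation give $(\Delta_{\mathbf x_1}-\Delta_{\mathbf x_2})u=0$. Take any of the four Cauchy data of $u$, and put $\mathbf X=(\mathbf x_1+\mathbf x_2)/2$. Let $F(\mathbf X,k)$ be its Fourier transform in $\mathbf x_1-\mathbf x_2$. Then $k\cdot\nabla_{\mathbf X}F=0$, and $F$ is continuous in $k$ uniformly in $\mathbf X$.

Given $\mathbf a$, put $k_s=k+\mathbf a/s$. As $s\to\infty$,
$$
F(\mathbf X+\mathbf a,k)=F(\mathbf X+sk_s,k)=F(\mathbf X+sk_s,k_s)+o(1)=F(\mathbf X,k_s)+o(1)\longrightarrow F(\mathbf X,k).
$$
Hence $F$ does not depend on $\mathbf X$. ∎
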